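\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newenvironment{proof}[1][Proof]{\noindent{\bf #1.} }{\hfill{\bf Q.E.D.}\medskip}
\newcommand{\C}{\mathbf C}
\newcommand{\PP}{\mathbf P}
\newcommand{\Af}{\mathbf A}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\newcommand{\LL}{\mathcal L}
\newcommand{\p}{\partial}
\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\Lie}{\operatorname{Lie}}

\begin{document}

\begin{center}
{\Large\bf Closed form KP $\tau$-functions}\\[4pt]
{\large Finite determinants and theta functions}
\end{center}
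\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}{\bf Abstract}\end{center}
\begin{small}
We classify the solutions of the KP equation that are classical in the sense of Painlev\'e and Umemura. These are the solutions obtainable by finitely many algebraic operations, quadratures, linear differential equations and substitutions into abelian functions. Arbitrary functions of $y$ and $t$ are allowed as coefficients. Each such solution is shown to be a finite Wronskian transform of a solution whose heat operator is finite-gap, up to an Appell transformation. If no abelian functions are used, the solution is given by a single Wronskian of solutions of a heat equation with quadratic potential. For the KdV equation, every classical solution is either finite-gap or given by a Wronskian of Airy functions. The proof removes the linear differential equations one at a time by Darboux transformations, and shows that abelian functions can enter only through arguments linear in $x$.
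\end{small}

\section{Introduction}

\subsection{Finite determinants and closed form solutions}

Write $\p=\p_x$, and denote $x$-derivatives also by primes. The KP equation
\begin{equation}\label{KP}
3u_{yy}=(4u_t-6uu_x-u_{xxx})_x
\end{equation}
expresses the commutativity of the operators
\begin{equation}\label{Lax}
H=\p_y-\p^2-u,\qquad M=\p_t-\p^3-\tfrac32u\p-\tfrac34(u_x+w),
\end{equation}
where $w$ is determined, up to a function of $t$, by
\begin{equation}\label{w}
w_x=u_y,\qquad 3w_y=4u_t-6uu_x-u_{xxx}.
\end{equation}
We call $H$ the heat operator of $u$.

Two constructions supply most explicit solutions $u=2\p^2\log\tau$. The first is Krichever's \cite{Kr1}, which gives theta functions of algebraic curves. The second is the Darboux transformation \cite{MS}. If $u_0$ is a solution, with operators $H_0,M_0$, and $H_0f_i=M_0f_i=0$, then
\begin{equation}\label{Darboux}
u=u_0+2\p^2\log\Wr(f_1,\dots,f_n)
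\end{equation}
is also a solution, whenever the Wronskian with respect to $x$ is nonzero.

Balogh, Fonseca and Harnad \cite{BFH} derived the finite determinants of Gekhtman and Kasman \cite{GK} from subquotients $W_1\subset W\subset W_2$ of the infinite Grassmannian. They pointed out that the Hankel determinants of matrix models, and the theta function solutions, fall outside their exponential scheme. This raises the general question of which KP $\tau$-functions admit a finite description at all. Is there a solution in closed form that comes neither from a finite determinant nor from an algebraic curve?

We answer this for the notion of closed form used in the irreducibility theory of the Painlev\'e equations \cite{Um}. Only the single equation (\ref{KP}) is assumed. There is no hypothesis on higher flows, growth, reality or periodicity.

\subsection{Classical solutions}

All functions are meromorphic on a polydisc in $\C^3$, which may be replaced at any time by a smaller one, with a different centre. Let $K_0$ be the field of rational functions of $x$ whose coefficients are meromorphic functions of $(y,t)$.

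\begin{definition}\label{classical}\rm
A function is {\em classical} if it belongs to the last field of a tower $K_0\subset K_1\subset\dots\subset K_m$ in which each $K_i$ is generated over $K_{i-1}$ by one of the following:
\begin{enumerate}
\item[(a)] an algebraic element;
\item[(b)] the entries of an invertible matrix $\Phi$ such that $\Phi_x\Phi^{-1}$, $\Phi_y\Phi^{-1}$ and $\Phi_t\Phi^{-1}$ have entries in $K_{i-1}$;
\item[(c)] the coordinates of the point of an abelian variety $\C^d/\Lambda$ represented by $(g_1,\dots,g_d)$, where the first partial derivatives of the $g_j$ lie in $K_{i-1}$.
\end{enumerate}
\end{definition}

Operation (b) includes quadratures and exponentials. Thus elementary, Liouvillian and holonomic functions are classical. So are Airy, Bessel, hypergeometric and theta functions of classical arguments.

A heat operator is called {\em finite-gap} if it commutes with two commuting monic ordinary differential operators in $x$ of coprime positive orders. A solution of (\ref{KP}) is called finite-gap if $H$ and $M$ both commute with such a pair. This is the condition underlying the rank one algebro-geometric construction, with singular curves allowed \cite{Kr1,SW}.

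An {\em Appell transformation} consists of a change of variables $\hat x=\alpha x+\gamma$, $\hat y=\int\alpha^2dy$, and a conjugation by $e^\sigma$, such that
\begin{equation}\label{Appell}
e^{-\sigma}He^{\sigma}=\alpha^2\big(\p_{\hat y}-\p_{\hat x}^2-\hat u\big).
\end{equation}
Here $\sigma$ is a polynomial of degree at most two in $x$. Its coefficients, $\alpha$ and $\gamma$ are functions of $(y,t)$, and $t$ is treated as a parameter.

\begin{theorem}\label{main}
A solution $u$ of the KP equation is classical if and only if it has locally the form (\ref{Darboux}), where $n\ge0$, the $f_i$ are classical solutions of $H_0f=M_0f=0$, and $u_0$ is a solution of the form
\begin{equation}\label{seed}
u_0=q+2\p^2\log\tau_0,\qquad \tau_0=\sum_j p_j\,\vartheta_j(xU+Z).
\end{equation}
Here $q$ and the $p_j$ are polynomials in $x$, with $\deg q\le2$. Their coefficients and the vectors $U,Z$ are functions of $(y,t)$. The finitely many $\vartheta_j$ are theta functions representing sections of one line bundle on a fixed abelian variety, possibly of dimension zero.

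The representation can be chosen so that, in addition:
\begin{enumerate}
\item[(i)] for each $t$, an Appell transformation takes $H_0$ to a finite-gap heat operator;
\item[(ii)] if $q$ is independent of $x$, then $u_0$ is a finite-gap solution.
\end{enumerate}
\end{theorem}

Without abelian functions, only a finite determinant remains.

\begin{corollary}\label{det}
Let $u$ be a solution obtained by operations (a) and (b) alone, for instance a Liouvillian solution or one with a holonomic $\tau$-function. Then
\begin{equation}\label{wronskian}
u=q+2\p^2\log\Wr(g_1,\dots,g_N),\qquad (g_i)_y=g_i''+qg_i,
\end{equation}
where $q$ is a polynomial of degree at most two in $x$. If $q$ is independent of $x$, then $q$ solves (\ref{KP}) and the $g_i$ may be taken to satisfy both of its linear equations. For $q=0$ these are $g_y=g_{xx}$ and $g_t=g_{xxx}$.
\end{corollary}

For the KdV equation $4u_t=6uu_x+u_{xxx}$, we use Definition \ref{classical} with all functions independent of $y$.

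\begin{corollary}\label{kdv}
Let $u$ be a classical solution of the KdV equation. Then either $\p^2+u$ commutes with an operator of odd order, or
\begin{equation}\label{airy}
u=-\frac{2(x-x_0)}{3(t-t_0)}+2\p^2\log\Wr(f_1,\dots,f_n).
\end{equation}
In the second case, the $f_i$ are linear combinations, with coefficients depending on $t$, of Airy functions and their derivatives in the spectral parameter.
\end{corollary}

\subsection{Examples}

\begin{example}{\bf Finite determinants.}\rm\
The entries of the Gekhtman--Kasman determinant $\det(Ae^{xB+yB^2+tB^3}C^T)$ satisfy linear systems with constant coefficients. For a semiclassical weight $d\mu$, the function $g=\int e^{xz+yz^2+tz^3}d\mu(z)$ is holonomic, and the partition function of the corresponding matrix model is a multiple of $\Wr(g,g',\dots,g^{(N-1)})$. Both families, which are separated in \cite{BFH}, fall under Corollary \ref{det}.
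\end{example}

\begin{example}{\bf A linear background.}\rm\
The function $u_0=-2x/3t$ solves KdV and has the form (\ref{seed}) with $\tau_0=1$. The eigenfunctions of $\p^2+u_0$ are Airy functions, and their Wronskians give the family (\ref{airy}).
\end{example}

\begin{example}{\bf A quadratic background.}\rm\
Among the reductions of Clarkson and Kruskal \cite{CK} is the solution
\[
u_0=-\frac{x^2}{2y^2}-2y^2\wp(xy).
\]
The Appell transformation with $\hat x=xy$, $\hat y=y^3/3$ and $\sigma=x^2/4y+\frac12\log y$ takes its heat operator to the finite-gap operator $\p_{\hat y}-\p_{\hat x}^2+2\wp(\hat x)$.
\end{example}

\subsection{Earlier work and outline}

Previous classification results prescribe the dependence on $x$ in advance. Decaying rational solutions and elliptic solutions are described by Calogero--Moser dynamics \cite{AMM,Kr2,Wi}. Shiota's proof of Novikov's conjecture \cite{Sh} treats theta functions along a straight line flow. The closest result is that of Krichever and Shiota \cite{KS}, who showed that solutions $2\p^2\log\tau(xU+z,y,t)$, with $\tau$ a section of a line bundle on an abelian variety and $U$ constant, are algebro-geometric. In our terms, these results concern the bottom of the tower. Solutions that are elliptic in an auxiliary parameter were studied in \cite{AKV}. Differential Galois theory has been applied to the linear problem of a given KdV potential \cite{Br,JMSZ,Ya}, which is a different question from the one considered here.

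Several of our tools come from this literature. The local condition at a pole, the formal wave function with simple poles, and the finite dimensionality argument that produces commuting operators are due to Krichever \cite{Kr3,KS}. The role of invariant subsets of the polar divisor goes back to \cite{Sh,AD}. Our description of a pole by a first order operator is close to the $\mathcal D$-bundles of Ben-Zvi and Nevins \cite{BN}. To our knowledge, the descent through an arbitrary tower, which is the main step, is new.

Section 2 sets up the differential fields and studies the poles of a solution. Section 3 carries out the descent. Section 4 identifies the solutions at the bottom of the tower and completes the proofs.

\section{Classical functions and their poles}

\subsection{Differential fields and algebraic groups}

Fix a tower as in Definition \ref{classical}, and let $E$ be the algebraic closure of $K_m$. The three derivations extend uniquely to $E$, and their common constants are $\C$. The field
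\[
k=\{c\in E:\ c'=0\}
\]
is algebraically closed and stable under $\p_y$ and $\p_t$. Any finite subset of $E$ can be realized by holomorphic functions on a polydisc, the elements of $k$ becoming functions of $(y,t)$. In this section, $F$ denotes an algebraically closed subfield with $k\subset F\subset E$, stable under the three derivations.

Let $G$ be a connected algebraic group over $\C$, and let $g\in G(E)$ have logarithmic derivatives
\[
\eta_i=(\p_ig)g^{-1}\in\Lie(G)\otimes F,\qquad i=x,y,t.
\]
We use Kolchin's structure theorem (\cite[Ch.~VI]{Ko}; see also \cite{PS} for linear groups). It states that the Zariski closure of $g$ over $F$ is a coset $bG'_F$, where $b\in G(F)$ and $G'$ is a connected subgroup defined over $\C$. Replacing $g,G$ by $b^{-1}g,G'$, we may therefore assume that $g$ is generic. Then $F(g)=F(G)$, and the derivations act on the structure sheaf of $G_F$ as
\begin{equation}\label{conn}
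\p_i=\p_i^F+\eta_i .
\end{equation}
Here $\p_i^F$ differentiates coefficients and $\eta_i$ is a right invariant vector field. The same theorem holds for the single derivation $\p$, with $k$ in place of $\C$.

We also use the following facts about an abelian variety $A$ over $\C$ \cite{Mu}.
\begin{itemize}
\item Every abelian subvariety of $A_F$ is defined over $\C$.
\item A line bundle on $A_F$ with a nonzero section is pulled back, together with its sections, from an ample bundle on a quotient of $A_F$.
\item An ample bundle on $A_F$ is a translate of one defined over $\C$.
\item If an ample bundle has transition functions $g_{\mu\nu}$, then $\eta\mapsto[\eta\log g_{\mu\nu}]$ is an isomorphism $\Lie(A)\to H^1(A,\OO)$.
\item Translations act trivially on $H^1(A,\OO)$.
\end{itemize}

A closed subset is called {\em invariant} if its ideal is stable under $\p=\p_x$.

\begin{lemma}\label{simple}
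If $g\in G(E)$ is generic over $F$ and $\eta_x\in\Lie(G)\otimes F$, then $G_F$ has no nonempty proper invariant closed subset.
\end{lemma}

\begin{proof}
Let $Z$ be a minimal nonempty invariant closed subset. The map $(g_1,g_2)\mapsto g_1^{-1}g_2$ carries $\p$ to $\p^F$. Hence the closure $Y$ of $Z^{-1}Z$ is stable under $\p^F$, and so is defined over $k$. For $c$ in a dense subset of $Y(k)$, the invariant set $Zc$ meets $Z$, and therefore equals $Z$. Thus $Y$ is the stabilizer of $Z$, and $Z=z_0Y$ is a coset.

The surjection $G_F\to(G/Y)_F$, $g\mapsto g^{-1}z_0Y$, also carries $\p$ to $\p^F$. It pulls $k(G/Y)$ back to $\p$-constants of $F(G)\subset E$. These lie in $k$, so $Y=G$.
\end{proof}

Taking preimages shows that the same conclusion holds for the homogeneous spaces of $G$.

\subsection{Local structure of the poles}

Let $X$ be a smooth variety over $F$, with function field $K$, such that the derivations act on $\OO_X$. Let $D$ be a prime divisor that is not invariant. Denote its local ring by $R=R_D$ and a uniformizer by $\tau$. Then $\tau'$ is a unit. By Zariski's lemma \cite[Lemma 4]{Za}, the completion of $R$ is $\kappa[[\tau]]$, where $\kappa$ is the kernel of $\p$. Suppose that $x\in R$, and write
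\[
x=\varphi+\xi,\qquad \varphi\in\kappa,\quad \xi\in\tau\kappa[[\tau]].
\]
Since $\xi'=1$, the element $\xi$ is a uniformizer. The derivations $\p_y,\p_t$ preserve $\kappa$, and $\xi_y=-\varphi_y$, $\xi_t=-\varphi_t$. The next lemma is a form of the Painlev\'e test \cite{WTC}.

\begin{lemma}\label{laurent}
Let $u$ be a solution of (\ref{KP}) that is algebraic over $K$. Then every Puiseux expansion of $u$ at $D$ is a Laurent series in $\xi$. It is either regular or of the form
\begin{equation}\label{pole}
u=-2\xi^{-2}+u^{(0)}-\tfrac12\varphi_{yy}\,\xi+O(\xi^2).
\end{equation}
\end{lemma}

\begin{proof}
Write $u=\sum u^{(\gamma)}\xi^\gamma$, and write (\ref{KP}) as
\begin{equation}\label{KP2}
u''''+3(u^2)''=4u_{xt}-3u_{yy}.
\end{equation}
The right side lowers exponents by at most two. Let $\mu$ be the lowest exponent of $u$. If $\mu<-2$, the leading term of $(u^2)''$ cannot cancel. If $\mu>-2$, the leading term of $u''''$ forces $\mu\in\{0,1,2,3\}$. If $\mu=-2$, we find $u^{(-2)}=-2$.

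Put $e=1$ in the last case and $e=0$ otherwise. For $\gamma>-2$, the coefficient of $\xi^{\gamma-4}$ in (\ref{KP2}) expresses
\[
(\gamma-2)(\gamma-3)(\gamma^2-\gamma-12e)\,u^{(\gamma)}
\]
in terms of earlier coefficients. For the first nonintegral exponent $\gamma$, these earlier coefficients contribute nothing. The numerical factor has only integer roots, so no such exponent occurs. When $e=1$, the equations for $\gamma=-1$ and $\gamma=1$ read $u^{(-1)}=0$ and $-24u^{(1)}=12\varphi_{yy}$.
\end{proof}

\begin{corollary}\label{cover}
Suppose that $x$ is regular on $X$ and that $X$ has no invariant divisor. Then a solution algebraic over $K$ is a rational function on a finite \'etale cover of $X$.
\end{corollary}

\begin{proof}
By Lemma \ref{laurent}, the normalization of $X$ in $K(u)$ is unramified in codimension one. It is therefore \'etale, by purity of the branch locus.
\end{proof}

The affine line and flag varieties are simply connected. The connected \'etale covers of $\mathbf G_m$, of an abelian variety $A$ and of $\Af^1\times A$ are dominated by multiplication by an integer on $\mathbf G_m$ or $A$. In each case, therefore, the cover can be taken to be a variety of the same kind.

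Let $\EE_R=R((\p^{-1}))$ be the ring of formal pseudodifferential operators over $R$. Its monic elements are invertible.

\begin{definition}\rm
The operator $H$ has a {\em standard pole} along $D$ if there is an operator $Q=Q_D=\p+p$, with $\rho:=p-\tau'/\tau\in R$, such that
\begin{equation}\label{standard}
QHQ^{-1}\in\p_y+\EE_R .
\end{equation}
\end{definition}

Since $Q=\tau^{-1}(\p+\rho)\tau$, we have
\begin{equation}\label{Qbounds}
Q^{-1}\in\tau^{-1}\EE_R,\qquad Q\in\EE_R\,\tau^{-1}.
\end{equation}

\begin{lemma}\label{stdlemma}
If $u\in K$ has the expansion (\ref{pole}), then $H$ has a standard pole along $D$.
\end{lemma}

\begin{proof}
Choose $p\in K$ with $p=\xi^{-1}+\frac12\varphi_y+O(\xi)$. Then $u-2p'\in R$, and direct multiplication gives
\[
QHQ^{-1}=\p_y-\p^2-(u-2p')-hQ^{-1},\qquad h=p_y+(p^2-p'+u)'.
\]
If $p=\xi^{-1}+p^{(0)}+p^{(1)}\xi+\cdots$, then
\[
h=(\varphi_y-2p^{(0)})(\xi^{-2}-p^{(1)})+p^{(0)}_y+u^{(1)}+O(\xi).
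\]
This is $O(\xi)$ by (\ref{pole}) and the choice of $p^{(0)}$. Hence $hQ^{-1}\in\EE_R$, by (\ref{Qbounds}).
\end{proof}

\subsection{Polar parts}

Call a reduced divisor $\Theta\subset X$ {\em transversal} if it contains no nonempty invariant closed subset. A {\em polar part} is an element $\omega\in\bigoplus_{D\subset\Theta}K/R_D$. The derivation $\p$ raises the order of every pole by exactly one, so it is injective on polar parts.

We say that $\omega$ is {\em locally principal} if, near each point of $X$, it is the polar part of a function regular off $\Theta$. Such an $\omega$ has a class $[\omega]\in H^1(X,\OO)$. This class vanishes precisely when a single function will do on all of $X$. The map $\omega\mapsto[\omega]$ commutes with the derivations.

\begin{lemma}\label{conductor}
Let $\Theta$ be transversal. If $\p\omega$ is locally principal, so is $\omega$.
\end{lemma}

\begin{proof}
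Consider the sheaf of regular functions $f$ for which $f\omega$ is locally principal. It is a coherent ideal whose zero set lies in $\Theta$. It is stable under $\p$, because $f'\omega=\p(f\omega)-f\p\omega$. Its zero set is therefore empty.
\end{proof}

The following lemma will control the abelian steps of the tower.

\begin{lemma}\label{class}
Let $x\in F$, and let $X=A_F$ be an abelian variety with derivations (\ref{conn}), whose generic point lies in $A(E)$. Let $u\in K$ be a solution of (\ref{KP}) with reduced polar divisor $\Theta$. Suppose that $\OO(\Theta)$ is ample and defined over $\C$. Then
\[
\p_x\eta_x=0,\qquad \p_y^2\eta_x=0.
\]
\end{lemma}

\begin{proof}
The divisor $\Theta$ is transversal by Lemma \ref{simple}. Let $\omega$ be the polar part of $\tau'/\tau$, where $\tau$ runs over local equations of $\Theta$. The transition functions may be taken over $\C$. Hence, up to sign, $[\omega]$ is the image of $\eta_x$ under the isomorphism $\Lie(A)\otimes F\to H^1(A,\OO)\otimes F$. On the latter space, the derivations act through $F$ alone.

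By (\ref{pole}), $2\p\omega$ is the polar part of $u$. Thus $\p[\omega]=0$. By (\ref{KP}) and the injectivity of $\p$, $6\p_y^2\omega$ is the polar part of $4u_t-6uu_x-u_{xxx}$. Thus $\p_y^2[\omega]=0$.
\end{proof}

\section{Descent by Darboux transformations}

\subsection{The wave operator}

In Sections 3.1 and 3.2, $F$ is any algebraically closed field of characteristic zero, and $X$ is a smooth irreducible variety over $F$ with
\begin{equation}\label{acyclic}
H^0(X,\OO)=F,\qquad H^1(X,\OO)=0.
\end{equation}
Two commuting derivations $\p,\p_y$ act on $\OO_X$, and $\Theta$ is a transversal divisor. The function $u\in K=F(X)$ is regular off $\Theta$, and $H$ has a standard pole along each component $D$ of $\Theta$.

\begin{proposition}\label{wave}
There is an operator $T=1+\sum_{j\ge1}s_j\p^{-j}$, with $s_j\in H^0(X,\OO(\Theta))$, such that $Q_DT\in\EE_{R_D}$ for all $D$. It is unique up to right multiplication by an element of $F((\p^{-1}))$, and
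\begin{equation}\label{B2}
T^{-1}HT=\p_y-B_2,\qquad B_2=\p^2+\sum_{j\le0}b_j\p^j\in F((\p^{-1})).
\end{equation}
Moreover, if $N\in K((\p^{-1}))$ is regular off $\Theta$ and $Q_DNQ_D^{-1}\in\EE_{R_D}$ for all $D$, then $T^{-1}NT\in F((\p^{-1}))$.
\end{proposition}

\begin{proof}
With $s_0=1$, the condition at $D$ is
\[
s_{j+1}+s_j'+ps_j\in R,\qquad j\ge0.
\]
Suppose that $s_1,\dots,s_j$ have been found. The condition prescribes the polar part $\omega$ of $s_{j+1}$. If $s_j=r/\tau$, then $s_j'+ps_j=(r'+\rho r)/\tau$, so $\omega$ has at most simple poles.

For each $D$, continue the sequence by $s^D_{i+1}=-(s_i^D)'-ps_i^D$ for $i\ge j$. This defines an operator $T_D$ such that $QT_D$ is a monic element of $\EE_R$. By (\ref{standard}),
\begin{equation}\label{localreg}
T_D^{-1}HT_D=(QT_D)^{-1}(QHQ^{-1})(QT_D)\in\p_y+\EE_R.
\end{equation}
The coefficient of $\p^{-j}$ here is $-2(s^D_{j+1})'+G_j$, where $G_j$ is a differential polynomial in $u,s_1,\dots,s_j$ that does not depend on $D$. Hence $2\p\omega$ is the polar part of $G_j$. By Lemma \ref{conductor}, $\omega$ is locally principal. By (\ref{acyclic}), it is the polar part of some $s_{j+1}\in H^0(X,\OO(\Theta))$. This constructs $T$.

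The computation (\ref{localreg}) now shows that the coefficients of $T^{-1}HT$ are regular along every prime divisor. They therefore lie in $F$. The same argument applies to $T^{-1}NT$, and to $T^{-1}\tilde T$ for a second choice $\tilde T$.
\end{proof}

No further local condition is needed to include the time flow.

\begin{lemma}\label{time}
Suppose that a third commuting derivation $\p_t$ acts on $\OO_X$, and that $u$ solves (\ref{KP}). Let $w$ satisfy (\ref{w}) in some differential extension of $K$. Then
\[
T^{-1}MT=\p_t-B_3,\qquad B_3=\p^3+\sum_{j\le1}c_j\p^j,
\]
where $c_j\in F$ for $j\ne0$, $c_0-\frac34w\in K$ and $c_0'\in F$.
\end{lemma}

\begin{proof}
Let $\mathcal R\subset K$ be the ring of functions regular off $\Theta$. If $f\in\mathcal R$ and $f'\in F$, then $f$ has no poles, so $f\in F$. Since $w_x,w_y\in\mathcal R$, the elements $c_j$ $(j\neq0)$, $c_0-\frac34w$, $c_0'$ and $(c_0)_y$ all lie in $\mathcal R$.

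Consider the coefficient of $\p^{j+1}$ in $[\p_y-B_2,\p_t-B_3]=0$. It expresses $2c_j'-(c_{j+1})_y$ as a differential polynomial over $F$ in the $c_i$ with $i>j$. In this polynomial, $c_0$ enters only through its $x$-derivatives. We obtain first $c_1\in F$, and then $c_0'\in F$. Next, $((c_0)_y)'=(c_0')_y\in F$ gives $(c_0)_y\in F$. Descending induction now gives $c_j\in F$ for all $j<0$.
\end{proof}

\subsection{A finite codimensional reduction}

\begin{proposition}\label{descent}
Suppose that $X$ is projective. Then there are $\tilde u\in F$ and a monic differential operator $P=\p^n+\pi_1\p^{n-1}+\cdots\in K[\p]$, regular off $\Theta$, such that
\begin{equation}\label{intertwine}
HP=P\tilde H,\qquad \tilde H=\p_y-\p^2-\tilde u,\qquad u=\tilde u-2\pi_1'.
\end{equation}
Under the hypotheses of Lemma \ref{time}, $\tilde u$ solves (\ref{KP}), and $MP=P\tilde M$ for a choice of $\tilde w$ with $\tilde w-w\in K$.
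\end{proposition}

\begin{proof}
Let $e_0=1,e_1,\dots,e_d$ be a basis of $H^0(X,\OO(\Theta))$ over $F$. Write
\[
T=\sum_{i=0}^de_iT_i,\qquad T_i\in F((\p^{-1})),
\]
and define the left $F[\p]$-module
\[
W=\sum_{i=0}^dF[\p]\,T_i\ \subset\ F((\p^{-1})).
\]
Note that $T_0=1+O(\p^{-1})$.

We first show that $W$ is cyclic. The operator
\[
Q_DT=\sum_ie_i\,\p T_i+\sum_i(e_i'+p_De_i)\,T_i
\]
has no pole along $D$, for any $D$. Here $\p T_i$ denotes the product of operators. The polar parts of $e_1,\dots,e_d$ are linearly independent over $F$. Take polar parts in this identity, and apply $F$-linear functionals dual to those of $e_1,\dots,e_d$. We obtain
\begin{equation}\label{finite}
\p T_i\in FT_0+\dots+FT_d,\qquad 1\le i\le d.
\end{equation}
Hence $F[\p]T_0$ has codimension at most $d$ in $W$. It contains no nonzero operator of negative order, so the orders of the nonzero elements of $W$ are bounded below. Let $S\in W$ be monic of the lowest order $-n$. Division with remainder gives $W=F[\p]S$. Therefore
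\[
T=PS,
\]
where $P$ is a monic differential operator of order $n$, with coefficients in $H^0(X,\OO(\Theta))$.

Next, we show that $W$ is preserved by the flows. The left $K$-span $KW$ is stable under left multiplication by $K[\p]$. If $Y_i\in F((\p^{-1}))$ and $\sum e_iY_i\in KW$, then each $Y_i\in W$, because the $e_i$ are linearly independent over $F$. Put $\nabla_yY=Y_y+YB_2$. By (\ref{B2}),
\[
\sum_i e_i\nabla_yT_i+\sum_i(e_i)_yT_i=\nabla_yT=(\p^2+u)T\in KW.
\]
Thus $\nabla_yT_i\in W$, and hence $\nabla_yW\subset W$. In particular, $\nabla_yS=\tilde B_2S$ for some $\tilde B_2\in F[\p]$. This says that
\[
(\p_y-\tilde B_2)S=S(\p_y-B_2),\qquad\text{so that}\qquad HP=P(\p_y-\tilde B_2).
\]
Comparing leading coefficients gives $\tilde B_2=\p^2+\tilde u$ and (\ref{intertwine}).

For the time flow, put $\nabla_tY=Y_t+YB_3-c_0Y$. By Lemma \ref{time}, this map preserves $F((\p^{-1}))$. It satisfies $\nabla_t(\p Y)=\p\nabla_tY+c_0'Y$, and
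\[
\nabla_tT=\big(\p^3+\tfrac32u\p+\tfrac34(u_x+w)-c_0\big)T\in KW.
\]
As before, $\nabla_tW\subset W$. Hence $MP=P\tilde M$, where $\tilde M\in\p_t-c_0+F[\p]$. Comparing leading coefficients shows that $\tilde M$ has the form (\ref{Lax}) with potential $\tilde u$. Finally, $[H,M]=0$ implies $[\tilde H,\tilde M]=0$, which is (\ref{w}) for $\tilde u,\tilde w$.
\end{proof}

\begin{remark}\rm
The module $W$ is the counterpart of the fixed space $W_2$ of \cite{BFH}. Evaluating $T$ at the points of $X\setminus\Theta$ gives a family of submodules of $W$, all of codimension $n$. In \cite{BFH} the space $W_2$ is chosen at the outset. Here its existence is forced by (\ref{finite}).
\end{remark}

\subsection{Descent along the tower}

We return to the fields $k\subset F\subset E$ of Section 2. An element $\theta$ is {\em primitive} over $F$ if its three first derivatives lie in $F$. It is {\em exponential} over $F$ if its three logarithmic derivatives do.

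\begin{lemma}\label{boundary}
Let $x\in F$, and let $\theta\in E\setminus F$ be primitive or exponential over $F$. Then a solution $u\in F(\theta)$ has no pole at $\theta=\infty$. In the exponential case, it also has no pole at $\theta=0$.
\end{lemma}

\begin{proof}
We use the fact that $f\in E$ and $f''=0$ imply $f\in k+kx\subset F$. Suppose that
\[
u=c\,\theta^m+d\,\theta^{m-1}+\cdots,\qquad m\ge1,\quad c\ne0 .
\]
The derivations do not raise the degree in $\theta$.

In the exponential case, the terms of degree $2m$ in (\ref{KP2}) give $(c^2\theta^{2m})''=0$. This is impossible, since $\theta$ is transcendental over $F$. Replacing $\theta$ by $\theta^{-1}$ treats the point $\theta=0$.

In the primitive case, degree $2m$ gives $(c^2)''=0$. Degree $2m-1$ then gives
\[
6(mc^2\theta+cd)''+\delta_{m,1}\,\Delta c=0,\qquad \Delta=\p^4-4\p\p_t+3\p_y^2 .
\]
Write $c^2=\lambda x+\mu$, with $\lambda,\mu\in k$. Then $c=C''$ for some $C\in F$: take $C=4c^5/15\lambda^2$ if $\lambda\neq0$, and $C=cx^2/2$ otherwise. It follows that
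\[
6(mc^2\theta+cd)+\delta_{m,1}\Delta C\in k+kx .
\]
Hence $\theta\in F$, a contradiction.
\end{proof}

Let $A$ be an abelian variety over $\C$. We call a point $a\in A(E)$ {\em linear} if $U:=\eta_x\in\Lie(A)\otimes k$. Since $\p_x\eta_y=U_y$ and $\p_x\eta_t=U_t$, we then have
\begin{equation}\label{linear}
\eta_y-xU_y,\quad \eta_t-xU_t\ \in\ \Lie(A)\otimes k .
\end{equation}
So $k(x,a)$ is stable under all three derivations. Analytically, $a$ is represented by $xU+Z$, where $U$ and $Z$ are functions of $(y,t)$. Let $F_0$ be the algebraic closure in $E$ of the field generated over $k(x)$ by all linear points. If operation (c) does not occur in the tower, we take instead $F_0=\overline{k(x)}$.

\begin{theorem}\label{tower}
For every solution $u\in E$, there are a solution $u_0\in F_0$ and a monic operator $P\in E[\p]$ such that
\[
HP=PH_0,\qquad MP=PM_0,\qquad w_0-w\in E .
\]
\end{theorem}

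\begin{proof}
The algebraic closures of the fields $F_0K_i$ form a tower from $F_0$ to $E$. By Kolchin's theorem, each step is the algebraic closure of some $F(G)$, where $F$ is the preceding field and $G$ is either connected and linear, or an abelian variety.

In the linear case, choose a Borel subgroup $\mathsf B\subset G$. The field $F(G/\mathsf B)$ is an intermediate differential field, and the derivations (\ref{conn}) act on the structure sheaf of $G/\mathsf B$. The group $\mathsf B$ has a composition series with quotients $\mathbf G_a$ and $\mathbf G_m$. So $F(G)$ is obtained from $F(G/\mathsf B)$ by successively adjoining primitive and exponential elements.

We may therefore refine the tower so that each step is the algebraic closure of $F(X^\circ)$, where $X^\circ$ is $\Af^1$, $\mathbf G_m$, a flag variety or an abelian variety. By Lemma \ref{simple}, $X^\circ$ has no nonempty proper invariant closed subset. Since the operators $P$ can be composed, it suffices to descend one step. By Corollary \ref{cover}, we may assume that $u\in F(X^\circ)$.

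{\em Linear steps.} If $X^\circ$ is a flag variety, let $X=X^\circ$. If it is $\Af^1$ or $\mathbf G_m$, let $X=\PP^1$. In each case (\ref{acyclic}) holds, and the derivations act on $\OO_X$. By Lemma \ref{boundary}, the polar divisor of $u$ lies in $X^\circ$, so it is transversal. The poles are standard by Lemmas \ref{laurent} and \ref{stdlemma}. Proposition \ref{descent} now gives the required solution in $F$.

{\em Abelian steps.} Let $X^\circ=A_F$, with generic point $a\in A(E)$. We claim that $u\in F$. If not, $u$ has a nonempty reduced polar divisor $\Theta$. Passing to a nonzero quotient of $A$, we may assume that $\Theta$ is ample. The function $u$ descends to this quotient, since it is a section of $\OO(2\Theta)$. Translating $a$ by a point of $A(F)$, we may also assume that $\OO(\Theta)$ is defined over $\C$. By Lemma \ref{class}, $a$ is then a linear point. Hence $a\in A(F_0)\subset A(F)$, which contradicts its genericity over $F$.
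\end{proof}

\section{The solutions at the bottom of the tower}

\subsection{Theta function form and behaviour at infinity}

\begin{proposition}\label{form}
Let $u_0\in F_0$ be a solution. There are an abelian variety $A$, an ample line bundle $\LL$ defined over $\C$, and a linear point $a\in A(E)$, with $(x,a)$ generic in $\Af^1\times A$ over $k$, such that
\[
u_0=q+v,\qquad v=2\p^2\log\tau_0,\qquad \tau_0=\sum_{j=0}^Nx^j\vartheta_j(a).
\]
Here $\vartheta_j\in H^0(A_k,\LL)$ and $q=q_2x^2+q_1x+q_0\in k[x]$. The closure $\Theta$ of the divisor of $\tau_0$ in $X=\PP^1\times A$ is transversal, and $v$ is regular off $\Theta$.

If $A\neq0$, there is $\beta\in k$ such that
\begin{equation}\label{beta}
U_y=\beta U,\qquad \beta_y=-\beta^2,\qquad 2q_2=-\beta^2 .
\end{equation}
If $q$ is independent of $x$, then $U_y=U_t=0$.
\end{proposition}

\begin{proof}
Taking a product of abelian varieties, we may assume that $u_0$ is algebraic over $k(x,a)$ for a single linear point $a$. Apply Kolchin's theorem to $(x,a)$ over $k$, for the derivation $\p$. A connected subgroup of $\mathbf G_a\times A$ that maps onto $\mathbf G_a$ is the product of $\mathbf G_a$ and an abelian subvariety. After translating $a$ by a $k$-point and shrinking $A$, we may therefore assume that $(x,a)$ is generic. By Lemma \ref{simple} and Corollary \ref{cover}, we may also assume that $u_0\in k(x,a)$.

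Since $\operatorname{Pic}(\Af^1\times A)=\operatorname{Pic}(A)$, the reduced polar divisor of $u_0$ has an equation $\tau_0=\sum_{j\le N}x^j\vartheta_j$. The $\vartheta_j$ are sections of one line bundle $\LL$ on $A_k$, and $\vartheta_N\ne0$. After passing to a quotient of $A$ and translating by a $k$-point, we may assume that $\LL$ is ample and defined over $\C$.

Fix a theta function $\vartheta$ representing a nonzero section of $\LL$ over $\C$. Regard vectors in $\Lie(A)\otimes k$ as $k$-linear derivations. Then
\[
v=2\p^2\log(\tau_0/\vartheta)+2U^2\log\vartheta
\]
is a rational function on $X$. It is regular off $\Theta$, and its restriction to $x=\infty$ is $v_\infty=2U^2\log\vartheta_N$. By (\ref{pole}), $q=u_0-v$ has no poles on $\Af^1\times A$, so $q\in k[x]$.

The derivation $\p$ is regular on $X$, and acts as $U$ on $\{\infty\}\times A$. By Lemma \ref{simple}, neither $\Af^1\times A$ nor $A$ has a nonempty proper invariant closed subset. Hence $\Theta$ is transversal.

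Now expand (\ref{KP2}) at $x=\infty$. By (\ref{linear}), $\p_y$ and $\p_t$ raise the degree in $x$ by at most one, and they do not raise the degree of $q$. If $\deg q=m\ge3$, then $(q^2)''$ has degree $2m-2$, while all other terms have degree at most $m$. Hence $\deg q\le2$. The coefficient of $x^2$ is then
\begin{equation}\label{x2}
12q_2^2+(q_2)_{yy}+\big((U_y)^2+2q_2U^2\big)v_\infty=0 .
\end{equation}

Suppose that $A\neq0$, and choose $\beta$ with $\beta^2=-2q_2$. Let $D_0$ be a component of the divisor of $\vartheta_N$, with local equation $g$. The field $U$ is not tangent to $D_0$, so $v_\infty$ has a pole of order exactly two there. The fourth order pole in (\ref{x2}) gives $(U_yg)^2=\beta^2(Ug)^2$ on $D_0$. Thus $U_y-\epsilon\beta U$ is tangent to $D_0$, for a sign $\epsilon$ depending on $D_0$.

In characteristic zero, a translation invariant vector field tangent to $D_0$ lies in the Lie algebra of the stabilizer of $D_0$. Let $A(D_0)\neq A$ be the identity component of this stabilizer. It is defined over $\C$, and
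\[
U_y\equiv\epsilon\beta U\pmod{\Lie A(D_0)\otimes k}.
\]
Lemma \ref{class}, applied over $\overline{k(x)}$, gives $U_{yy}=0$. Also $U\not\equiv0$, by Lemma \ref{simple}. Differentiating the congruence therefore gives
\[
\epsilon\beta_y+\beta^2=0.
\]
If both signs occur, then $\beta=0$. So we may take $\epsilon=1$ for all components. Since $\LL$ is ample, the spaces $\Lie A(D_0)$ have zero intersection. This proves (\ref{beta}).

If $q$ is independent of $x$, then $\beta=0$ and $U_y=0$. The coefficient of $x$ in (\ref{KP2}) is then a nonzero multiple of $U_tUv_\infty$. Its vanishing shows that $U_t$ is tangent to every $D_0$, and hence $U_t=0$.
\end{proof}

We now remove $q$ by an Appell transformation. We may enlarge $k$ by further functions of $(y,t)$, since $\p$-constants are linearly disjoint from $k(x,a)$ over $k$. Choose $\alpha\ne0$, $\beta$, $\varepsilon$, $\gamma$ and $\sigma_0$ with
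\[
\beta_y-\beta^2=4q_2,\quad \alpha_y=\beta\alpha,\quad \varepsilon_y-\beta\varepsilon=2q_1,\quad \gamma_y=\alpha\varepsilon,\quad (\sigma_0)_y=q_0+\tfrac14\varepsilon^2+\tfrac12\beta .
\]
If $A\ne0$, we take for $\beta$ the function in (\ref{beta}), which satisfies the first equation. Put $\sigma=\frac14\beta x^2+\frac12\varepsilon x+\sigma_0$. Then $\sigma_y-\sigma_x^2-\sigma_{xx}=q$, and
\begin{equation}\label{Hhat}
e^{-\sigma}H_0e^{\sigma}=\alpha^2\hat H,\qquad \hat H=\p_{\hat y}-\p_{\hat x}^2-\alpha^{-2}v,
\end{equation}
where
\[
\hat x=\alpha x+\gamma,\qquad \p_{\hat x}=\alpha^{-1}\p,\qquad \p_{\hat y}=\alpha^{-2}\big(\p_y-(\beta x+\varepsilon)\p\big).
\]
These two derivations commute, and $\p_{\hat y}\hat x=0$. By (\ref{linear}) and (\ref{beta}), the component of $\p_{\hat y}$ along $A$ is independent of $x$. Hence both derivations are regular on $\PP^1\times A$. The poles of $\hat H$ are standard, with the operators $\alpha^{-1}e^{-\sigma}Q_De^{\sigma}$ in place of $Q_D$.

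\subsection{Commuting operators}

The following proposition adapts Krichever's argument \cite{Kr3,KS} to $\PP^1\times A$.

\begin{proposition}\label{commuting}
Let $X=\PP^1\times A$ over $k$, with affine coordinate $x$ and commuting derivations
\[
\p=\frac{\p}{\p x}+U,\qquad \p_y=\p_y^k+V,\qquad U,V\in\Lie(A)\otimes k .
\]
Let $u$ be regular off a transversal divisor $\Theta$, along which $H$ has standard poles. Then $H$ is finite-gap. If a third commuting derivation $\p_t=\p_t^k+V_1$ of the same kind is given, and $u$ solves (\ref{KP}), then $u$ is a finite-gap solution.
\end{proposition}

\begin{proof}
{\em Step 1: a commutative ring of pseudodifferential operators.}
Let $A^\natural\to A$ be the universal vector extension. By the theorem of Coleman \cite[Cor.~2.7]{Co} and Laumon \cite[Th.~2.4.1]{La}, $H^0(A^\natural_k,\OO)=k$ and $H^1(A^\natural_k,\OO)=0$. So $X^\natural=\PP^1\times A^\natural$ satisfies (\ref{acyclic}). A $\C$-linear section $\Lie(A)\to\Lie(A^\natural)$ lifts the derivations to commuting derivations on $X^\natural$. The preimage of $\Theta$ is transversal, and the poles remain standard. Let $T$ be the operator given by Proposition \ref{wave} on $X^\natural$.

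Translations by the $k$-points of the kernel of $A^\natural\to A$ commute with $\p$ and fix $K=k(X)$. By uniqueness, they multiply $T$ on the right by elements of $k((\p^{-1}))$. This ring is commutative, since $\p$ vanishes on $k$. Hence the operators
\[
L_f=Tf(\p)T^{-1},\qquad f\in k((z^{-1})),
\]
have coefficients in $K$. They commute with each other, and by (\ref{B2}),
\begin{equation}\label{adH}
[H,L_f]=L_{f_y}.
\end{equation}
Let $\mathcal A$ be the ring of those $L_f$ that are differential operators.

{\em Step 2: $\mathcal A$ contains operators of all sufficiently large orders.}
At each component $D$ of $\Theta$, we have $N:=QL_fQ^{-1}\in\EE_R$. By (\ref{Qbounds}), $L_f\in\tau^{-1}\EE_R\tau^{-1}$. Write
\[
(L_f)_-=m_1\p^{-1}+m_2\p^{-2}+\cdots
\]
for the part of negative order. Then $m_1\in H^0(X,\OO(2\Theta))$ and $m_2\in H^0(X,\OO(3\Theta))$. These spaces are finite dimensional, and $m_1,m_2$ depend $k$-linearly on $f$. So the polynomials $f$ with $m_1=m_2=0$ form a subspace of finite codimension in $k[z]$. This subspace contains polynomials of every sufficiently large degree.

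Take such an $f$. Divide the differential part of $N$ with remainder, as $N_+Q=QN_1+r$ with $N_1\in K[\p]$ and $r\in K$. Then $L_f=N_1+Q^{-1}r+Q^{-1}N_-Q$, so that
\[
Q(L_f)_-Q^{-1}=rQ^{-1}+N_- .
\]
The left side has order at most $-3$, and $Q^{-1}=\p^{-1}-p\p^{-2}+\cdots$. Hence $r$ and $rp$ both lie in $R$, which means that $r\in\tau R$. By (\ref{Qbounds}), the right side is in $\EE_R$. Therefore $Q(L_f)_+Q^{-1}\in\EE_R$ for every $D$. The last assertion of Proposition \ref{wave} now gives $(L_f)_+\in\mathcal A$.

{\em Step 3: elements that commute with the flows.}
Let $\mathcal A_m\subset\mathcal A$ be the finite dimensional $k$-space of operators of order at most $m$. The commutator of $H$ with a differential operator in $x$ is again such an operator. By (\ref{adH}), $[H,\cdot\,]$ is therefore a connection on $\mathcal A_m$. It acts on the coefficient of $\p^m$ as $\p_y$.

For large $m$, solve the corresponding linear differential equation with a monic initial value of order $m$. The solution is a monic operator of order $m$ that commutes with $H$. The operators obtained for $m$ and $m+1$ commute with each other, since they are combinations of elements of $\mathcal A$ with coefficients independent of $x$. Hence $H$ is finite-gap.

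For the last assertion, adjoin to $k(X^\natural)$ indeterminates $w,w_t,w_{tt},\dots$, with $x$- and $y$-derivatives given by (\ref{w}). This is consistent by (\ref{KP}), and the commutator of $M$ with an operator in $x$ does not depend on the choice of $w$. By Lemma \ref{time},
\[
[M,L_f]=L_{f_t+c_0'f_z},\qquad c_0'\in k .
\]
So $[H,\cdot\,]$ and $[M,\cdot\,]$ define a flat connection on $\mathcal A_m$, which acts on the coefficient of $\p^m$ as $\p_y$ and $\p_t$. We conclude as before.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
We first note that a function $\tau_0$ as in (\ref{seed}) is classical. Indeed, the second logarithmic derivatives of a theta function are abelian functions. So each nonzero $\vartheta_j(xU+Z)$ is obtained by operation (c), quadratures and an exponential. It follows that every function of the form stated in the theorem is classical.

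Conversely, let $u$ be a classical solution. Take $u_0$ and $P=\p^n+\pi_1\p^{n-1}+\cdots$ from Theorem \ref{tower}. By Proposition \ref{form}, $u_0$ has the form (\ref{seed}). The function $w_0$ is classical, because $w_0-2\p\p_y\log\tau_0$ is a polynomial in $x$.

The solutions of $Pf=0$ form a free module of rank $n$ over the functions of $(y,t)$. The operators $H_0$ and $M_0$ preserve this module and define a flat connection on it. Let $f_1,\dots,f_n$ be a horizontal basis. Its Wronski matrix satisfies a linear system with classical coefficients, so the $f_i$ are classical. Since $\pi_1=-\p\log\Wr(f_1,\dots,f_n)$ and $u=u_0-2\pi_1'$, we obtain (\ref{Darboux}).

Assertion (i) follows from Proposition \ref{commuting}, applied to the operator $\hat H$ in (\ref{Hhat}). If $q$ is independent of $x$, then $u_0$ is regular off $\Theta$ and $U_y=U_t=0$. Proposition \ref{commuting} then applies to $u_0$ itself, with all three derivations. This gives (ii).
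\end{proof}

\begin{proof}[Proof of Corollary \ref{det}]
Here $F_0=\overline{k(x)}$, so $A=0$ and $v$ vanishes at infinity. Apply Proposition \ref{descent} to $\hat H$ on $X=\PP^1$, with $F=k$. It gives a monic operator $\hat P$ in $\p_{\hat x}$, of some order $l$ and regular at infinity, with
\[
\hat H\hat P=\hat P(\p_{\hat y}-\p_{\hat x}^2-\tilde v),\qquad \tilde v\in k .
\]
Evaluating the last formula of (\ref{intertwine}) at infinity gives $\tilde v=0$. The operator $P_1=\alpha^le^{\sigma}\hat Pe^{-\sigma}$ is monic in $\p$, and
\[
HPP_1=PH_0P_1=PP_1\big(\p_y-\p^2-(q-l\beta)\big).
\]
A horizontal basis of the kernel of $PP_1$ gives (\ref{wronskian}), with $q-l\beta$ in place of $q$.

If $q$ is independent of $x$, apply Proposition \ref{descent} directly to $u_0$, with all three derivations. Evaluation at infinity gives $\tilde u=q$, and the basis may be chosen horizontal for both flows. For $q=0$, the function $\tilde w$ depends only on $t$. It is removed by multiplying the $g_i$ by a function of $t$.
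\end{proof}

\begin{proof}[Proof of Corollary \ref{kdv}]
Now $\p_y=0$ on $E$, and we take $w=0$. In Theorem \ref{tower} we then have $w_0\in E$, so $u_0$ solves KdV by (\ref{w}). Also $LP=PL_0$, where $L=\p^2+u$ and $L_0=\p^2+u_0$. By (\ref{beta}) if $A\neq0$, and by (\ref{x2}) if $A=0$, we have $q_2=0$.

Suppose first that $q_1=0$. By (\ref{adH}), the ring $\mathcal A$ attached to $u_0$ commutes with $L_0$. Choose $B\in\mathcal A$ of odd order, and let $\chi$ be the characteristic polynomial of $L_0$ on $\ker P$. Then $B\chi(L_0)$ annihilates $\ker P$, so $B\chi(L_0)=P_2P$ for a differential operator $P_2$. The operator $PP_2$ has odd order and commutes with $L$.

Suppose next that $q_1\ne0$. We show that $\Theta$ is empty. Since $\varphi_{yy}=0$, (\ref{pole}) gives
\[
v=-2\xi^{-2}+v^{(0)}-q_1\xi+O(\xi^2),\qquad
v^2+\tfrac13v''=-4v^{(0)}\xi^{-2}+4q_1\xi^{-1}+O(1)
\]
along each component. If $A=0$, the sum of the residues of $v^2+\frac13v''$ on $\PP^1$ is $4q_1\deg\tau_0$. It must vanish, so $\Theta$ is empty.

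If $A\ne0$, let $\omega$ and $\omega_1$ be the polar parts given by $\xi^{-1}$ and $4v^{(0)}\xi^{-1}$. The first is locally principal, and its class in $H^1(X,\OO)=H^1(A,\OO)\otimes k$ is, up to sign, the nonzero image of $U$. The polar part of $v^2+\frac13v''$ is $\p\omega_1+4q_1\omega$. By Lemma \ref{conductor}, $\omega_1$ is locally principal. Since $\p$ acts as zero on $H^1(X,\OO)$, we obtain $q_1[\omega]=0$, a contradiction.

Thus $u_0=q_1x+q_0$. The KdV equation gives $2(q_1)_t=3q_1^2$ and $2(q_0)_t=3q_1q_0$, so $u_0$ is the first term of (\ref{airy}). The finite dimensional space $\ker P$ is stable under $L_0$. It is therefore spanned by generalized eigenfunctions of this Airy operator.
\end{proof}

\section{Concluding remarks}

Theorem \ref{main} reduces the closed form solutions of the KP equation to two ingredients, a finite Wronskian and an algebraic curve. Nesting special functions inside one another produces nothing further. In particular, a nonlinear argument of an abelian function can always be traded for a linear one.

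Two limits of the result should be stated. First, when $q$ depends on $x$, the theorem describes $u_0$ as a function of $(x,y)$ for each $t$. It does not assert that the remaining finite dimensional evolution in $t$ is linearizable. Second, Definition \ref{classical} keeps the moduli of the abelian varieties fixed, and requires the linear systems to involve all three variables. It does not cover functions known to be classical only in $x$, such as Jacobi's theta function with $y$ as its modular parameter.

The proof of Proposition \ref{descent} uses little beyond the standard form of the poles and the vanishing of $H^1(X,\OO)$. It is natural to expect analogues for the two dimensional Toda lattice and the multicomponent KP equations.

\end{document}
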